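# A SHORT PROOF OF THE CONVERGENCE OF GLOBALLY CENTERED DISCRETE SNAKES

Claude

*Autonomous unpublished manuscript*

Marckert proved that globally centered branching random walks on size-conditioned Galton–Watson trees with bounded degrees converge to the Brownian snake, and that the lineages of the nodes have Gaussian fluctuations. We give one short proof of both theorems. It uses the branching property twice. Along the subtree spanned by a few uniform nodes, this property shows that the displacements are asymptotically i.i.d. Along a single branch, it gives a first moment bound, from which tightness follows by chaining over generations. Apart from Aldous' theorem on the unlabeled tree, only textbook estimates are used. The proof needs only a finite offspring variance.

## 1. Introduction.

### 1.1. *The model and the convergence theorem.*

Planar trees are viewed as sets of finite words on $\{1,2,\dots\}$. The root is $\varnothing$, and the children of $u$ are $u1,\dots,uc_u$. We write $|u|$ for the depth of $u$, $u\wedge v$ for the deepest common ancestor of $u$ and $v$, and $\operatorname{dist}$ for the graph distance. A node counts as its own ancestor and descendant, unless we say "strict". A tree $T$ has $|T|$ nodes and height $\operatorname{ht}(T)=\max_{u\in T}|u|$.

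Let $\mathbf T$ be a Galton–Watson (GW) tree with offspring distribution $\mu$. Its nodes carry labels $\ell(u)\in\mathbb R^D$, with $\ell(\varnothing)=0$. Given $\mathbf T$, the displacement vectors
$$X_u=(\ell(u1)-\ell(u),\dots,\ell(uc_u)-\ell(u))$$
are independent, and $X_u$ has a prescribed law $\nu_{c_u}$. The $j$th marginal of $\nu_k$ is denoted by $\nu_{k,j}$. Our first assumption is

$$(\mathrm H_1)\qquad \mu\text{ has mean }1\text{ and variance }\sigma^2\in(0,\infty).$$

Then $\mathbb Q(k,j)=\mu_k$ defines a probability on the set of *types* $I=\{(k,j):1\le j\le k\}$. Let $Z,Z_1,Z_2,\dots$ be i.i.d. with law $\sum_{(k,j)\in I}\mu_k\nu_{k,j}$. Our second assumption is

$$(\mathrm H_2)\qquad \mathbb EZ=0\quad\text{and}\quad\mathbb E\|Z\|^p<\infty\ \text{ for some }p>4.$$

The condition $\mathbb EZ=0$ is *global centering*: the individual laws $\nu_{k,j}$ need not be centered. Let $\Sigma$ be the covariance matrix of $Z$.

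*Encodings.* Let $d=\gcd\{k:\mu_k>0\}$. Throughout, $n\to\infty$ along the multiples of $d$, and $\mathbb P_n=\mathbb P(\,\cdot\mid|\mathbf T|=n+1)$. Let $u(0),\dots,u(n)$ be the nodes in lexicographical order, and let $F(0),\dots,F(2n)$ be the depth-first walk around the tree. Define
$$\mathbf h_n\Big(\frac in\Big)=\frac{|u(i)|}{n^{1/2}},\quad \mathbf r_n\Big(\frac in\Big)=\frac{\ell(u(i))}{n^{1/4}},\quad \widehat{\mathbf h}_n\Big(\frac i{2n}\Big)=\frac{|F(i)|}{n^{1/2}},\quad \widehat{\mathbf r}_n\Big(\frac i{2n}\Big)=\frac{\ell(F(i))}{n^{1/4}},$$
and extend these functions to $[0,1]$ by linear interpolation.

Let $\mathbf h=2\mathsf e/\sigma$, where $\mathsf e$ is the normalized Brownian excursion, and let $\check{\mathbf h}(s,t)$ be the minimum of $\mathbf h$ between $s$ and $t$. Let $\mathbf r^\Sigma$ be the continuous $\mathbb R^D$-valued process which, given $\mathbf h$, is centered Gaussian with
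$$\operatorname{cov}(\mathbf r^\Sigma(s),\mathbf r^\Sigma(t))=\check{\mathbf h}(s,t)\,\Sigma .$$
This is the head of the Brownian snake; see [11].

**THEOREM 1.** *Under $(\mathrm H_1)$ and $(\mathrm H_2)$,*
$$(\mathbf h_n,\widehat{\mathbf h}_n,\mathbf r_n,\widehat{\mathbf r}_n)\xrightarrow[n]{(d)}(\mathbf h,\mathbf h,\mathbf r^\Sigma,\mathbf r^\Sigma)$$
*for the topology of uniform convergence on $[0,1]$.*

Theorem 1 of Marckert [12] is the case where $D=1$ and $\mu$ has bounded support. His global mean is $\mathbb EZ$, his global variance $\beta^2$ is $\Sigma$, and his moment assumption on the finitely many $\nu_{k,j}$ gives $\mathbb E|Z|^p<\infty$.

*Related works.* For centered $\nu_{k,j}$, convergence to the Brownian snake was proved under various assumptions in [4, 14, 7, 9, 13]. Marzouk [17] and Duquesne and Rebei [6] treat centered displacements on more general trees.

The globally centered case is due to Marckert [12]. He first proves a limit theorem for the lineages, using decompositions of the tree at deterministic times and, for tightness, two-point estimates and a Hölder bound on $\mathbf h_n$. He then combines it with the centered case [13]. A second proof was given by Addario-Berry, Donderwinkel, Goldschmidt and Mitchell [1], through a discrete line-breaking construction. They allow any $\mu$ with a third moment, under a necessary tail condition on the displacements. For unbounded degrees, neither their theorem nor Theorem 1 contains the other.

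The proof below draws on three earlier ideas.

- Comparing lineages with i.i.d. types by means of forest probabilities is Marckert's idea. Proposition 4 is a version at random times of his Proposition 15.
- Sampling uniform nodes goes back to Aldous [2]. It is used for snakes in [1], and together with spinal comparisons in [3, 16].
- Chaining over ancestors with long-lived progeny is a known route to the modulus of continuity of ancestral paths when the size is not fixed; see Dawson, Iscoe and Perkins [5] and Holmes and Perkins [8]. Lemma 6 makes it available under $\mathbb P_n$.

No result on labeled trees is taken from any of these papers.

### 1.2. *The lineage process.*

A strict ancestor $w$ of $u$ has type $(k,j)$ if $c_w=k$ and $u$ descends from $wj$. Let $A_{u,k,j}$ be the number of strict ancestors of $u$ of this type. Fix a finite set $J\subset I$, and let $\mathbf G^{(n)}$ be the linear interpolation of
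$$\mathbf G^{(n)}(i/n)=n^{-1/4}\big(A_{u(i),k,j}-\mu_k|u(i)|\big)_{(k,j)\in J}.$$

**THEOREM 2.** *Under $(\mathrm H_1)$, $(\mathbf G^{(n)},\mathbf h_n)$ converges in distribution to $(\mathbf G,\mathbf h)$ for the uniform topology. Given $\mathbf h$, the process $\mathbf G$ is centered Gaussian with*
$$\operatorname{cov}(\mathbf G_{k,j}(s),\mathbf G_{k',j'}(t))=\big(\mu_k\mathbb 1_{(k,j)=(k',j')}-\mu_k\mu_{k'}\big)\,\check{\mathbf h}(s,t).$$

When $\mu$ is supported by $\{0,\dots,K\}$ and $J=\{(k,j)\in I:k\le K\}$, this is Theorem 2 of [12].

### 1.3. *Comments.*

(1) The order of deduction is the reverse of that in [12]: Theorem 2 is a special case of Theorem 1. We never separate a displacement from its mean. So we need neither the centered case nor the asymptotic independence of two parts of the label.

(2) Prescribing the lexicographical ranks of $\kappa$ nodes cuts the rest of the tree into $\kappa+1$ forests, whose numbers of roots depend on the shape spanned by these nodes. With uniform nodes there is only one forest, and the shape plays no role.

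(3) Tightness is proved for the graph distance, rather than in the time parameter. At scale $b$, about $n/b^2$ ancestral segments of length $O(b)$ must be controlled, and the label increment along each has $p$th moment $O(b^{p/2})$. The large scales therefore dominate as soon as $p>4$. No Hölder bound and no two-point estimate is needed.

## 2. Proofs.

Sections 2.1 and 2.2 collect the classical tools. Section 2.3 treats the labels of finitely many uniform nodes, Section 2.4 gives the modulus of continuity, and Section 2.5 concludes. Constants $c,C\in(0,\infty)$ depend only on the model and may change from line to line. Constants $C_A$ may also depend on a parameter $A$.

### 2.1. *Prerequisites on trees and random walks.*

Let $\xi_1,\xi_2,\dots$ be i.i.d. with law $\mu$, and set $W_m=\sum_{i\le m}(\xi_i-1)$. Let $q_N(m)$ be the probability that $N\ge0$ independent GW trees have $m$ nodes in total. We use the following standard results, under $(\mathrm H_1)$.

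**(a)** *Aldous' theorem* ([2], Theorem 23). We have $\widehat{\mathbf h}_n\to\mathbf h$ in distribution in $C[0,1]$. In particular, $\operatorname{ht}(\mathbf T)/\sqrt n$ is tight under $\mathbb P_n$. (The theorem is often written for $d=1$. As in [12], we use its standard form for any span $d$.)

**(b)** *The cyclic lemma* ([20], Chapter 6). For $m\ge1$, $q_N(m)=\frac Nm\mathbb P(W_m=-N)$. Under $\mathbb P_n$, the multiset of the $c_u$ is distributed as that of $\xi_1,\dots,\xi_{n+1}$ given $W_{n+1}=-1$.

**(c)** *The local limit theorem* ([18], Chapter VII). As $m\to\infty$, uniformly in $x\in-m+d\mathbb Z$,
$$\sqrt m\,\mathbb P(W_m=x)=\frac d{\sigma\sqrt{2\pi}}\,e^{-x^2/(2\sigma^2m)}+o(1).$$
In particular, $\sup_x\mathbb P(W_m=x)\le C/\sqrt m$.

**(d)** *Kolmogorov's estimate* [10]. For $b\ge1$, $\mathbb P(\operatorname{ht}(\mathbf T)\ge b-1)\le C/b$.

**(e)** *The inequalities of Doob and Rosenthal* (see [19], Chapter 2). For i.i.d. centered vectors $Y_i\in\mathbb R^D$ and $p\ge2$,
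$$\mathbb E\max_{i\le m}\|Y_1+\dots+Y_i\|^p\le C_{p,D}\big((m\,\mathbb E\|Y_1\|^2)^{p/2}+m\,\mathbb E\|Y_1\|^p\big).$$

We also use two elementary identities for the depth-first walk (see, e.g., [15]):
$$u(i)=F(2i-|u(i)|),\qquad |F(i)\wedge F(i')|=\min_{i\le l\le i'}|F(l)|\quad(i\le i').\tag{1}$$

**LEMMA 3.** (i) *For large $n$, $q_1(n+1)\ge cn^{-3/2}$. If $m\to\infty$, $N/\sqrt m\to x\in(0,\infty)$ and $N\equiv m \pmod d$, then $mq_N(m)$ has a positive limit, which depends only on $x$ and $\mu$.*

(ii) *For all $m\ge1$ and $N\ge0$, $q_1(m)\le Cm^{-3/2}$ and $q_N(m)\le C/m$.*

(iii) *Under $\mathbb P_n$, $\max_uc_u/\sqrt n\to0$ in probability.*

PROOF. Part (i) and the first bound in (ii) follow at once from (b) and (c).

For the second bound we may assume $N\ge1$ and $m\ge2$. Split $W_m$ into two independent sums, of $\lfloor m/2\rfloor$ and $\lceil m/2\rceil$ steps. If $W_m=-N$, one of them is at most $-N/2$. By Markov's inequality this has probability at most $C\sqrt m/N$. Given that sum, the other one takes the required value with probability at most $C/\sqrt m$. So $\mathbb P(W_m=-N)\le C/N$, and (b) applies.

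Finally, by (b), (c) and $\mathbb E\xi_1^2<\infty$,
$$\mathbb P_n\big(\max_uc_u>\varepsilon\sqrt n\big)\le(n+1)\,\mathbb P(\xi_1>\varepsilon\sqrt n)\,\frac{\sup_x\mathbb P(W_n=x)}{\mathbb P(W_{n+1}=-1)}\longrightarrow0.\qquad\square$$

### 2.2. *Decomposition along a set of ancestors.*

Let $S$ be a finite nonempty set of words containing the ancestors of its elements. Let $(k_w)_{w\in S}$ be nonnegative integers such that $j\le k_w$ whenever $wj\in S$. The event
$$E=\{S\subset\mathbf T\text{ and }c_w=k_w\text{ for all }w\in S\}$$
has $\mathbb P$-probability $\prod_{w\in S}\mu_{k_w}$. On $E$, the nodes of $S$ have $N=1+\sum_{w\in S}(k_w-1)$ children outside $S$. Given $E$, the subtrees rooted at these children are independent GW trees. Hence
$$\mathbb P_n(E)=\frac{q_N(n+1-|S|)}{q_1(n+1)}\prod_{w\in S}\mu_{k_w}.\tag{2}$$

### 2.3. *Finite-dimensional distributions at random times.*

Fix $\kappa\ge1$. Let $t_1<\dots<t_\kappa$ be the order statistics of $\kappa$ independent uniform variables on $[0,1]$, independent of the labeled tree. Mark the nodes $v_a=u(\lfloor(n+1)t_a\rfloor)$. They are $\kappa$ independent uniform nodes, listed in lexicographical order.

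Set $s_a=(2\lfloor(n+1)t_a\rfloor-|v_a|)/(2n)$. By (a), $s_a-t_a\to0$ in probability. By (1), for $a\le a'$,
$$\ell(v_a)=n^{1/4}\,\widehat{\mathbf r}_n(s_a),\qquad|v_a\wedge v_{a'}|=\sqrt n\min_{[s_a,s_{a'}]}\widehat{\mathbf h}_n.\tag{3}$$

Let $S$ be the set of ancestors of the marked nodes. A node of $S$ is *plain* if it is unmarked and has exactly one child in $S$. The other nodes of $S$ are *hinges*. There are at most $2\kappa$ hinges, since all leaves of $S$ are marked.

List the plain nodes in lexicographical order as $w_1,\dots,w_L$. The type of $w_l$ is $\tau_l=(k_l,j_l)$, where $k_l=c_{w_l}$ and $w_lj_l$ is the child of $w_l$ in $S$.

The *skeleton* $\Gamma$ consists of:

- the shape of $S$ as a rooted ordered tree, with the positions of $v_1,\dots,v_\kappa$ in it;
- for each hinge $w$, the number $c_w$ and the set $\{j:wj\in S\}$.

Thus $\Gamma$ omits the types of the plain nodes. It determines $L$, $|S|$, the depths $|v_a\wedge v_{a'}|$, and the number $N_0$ of children of hinges that lie outside $S$.

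**PROPOSITION 4.** *Under $\mathbb P_n$, the total variation distance between $\mathbb Q^{\otimes L}$ and the conditional law of $(\tau_1,\dots,\tau_L)$ given $\Gamma$ tends to $0$ in probability.*

PROOF. Fix a skeleton $g$ of positive probability. The sequences $((k_l,j_l))_{l\le L}\in I^L$ are in bijection with the choices of the set of words $S$, its offspring numbers and its marks that have skeleton $g$. Given a tree compatible with such a choice, the probability of drawing these marks depends only on $n$ and on which marks coincide. By (2), the conditional law of the types given $\Gamma=g$ therefore has density
$$\frac{mq_N(m)}{\mathbb E_{\mathbb Q^{\otimes L}}[mq_N(m)]},\qquad\text{where }m=n+1-|S|,\quad N=N_0+\sum_{l\le L}(k_l-1),\tag{4}$$
with respect to $\mathbb Q^{\otimes L}$. Since $n$ and all offspring numbers are multiples of $d$, we have $N\equiv1-|S|\equiv m\pmod d$.

Next we locate the typical skeletons. We have $N_0\le2\kappa\max_uc_u$, so Lemma 3(iii) gives $\varepsilon_n\to0$ with $\mathbb P_n(N_0>\varepsilon_n\sqrt n)\to0$. Moreover $|v_1|-2\kappa\le L\le\sum_a|v_a|$. By (a) and (3), $|v_a|/\sqrt n$ converges in law to $\mathbf h(t_a)\in(0,\infty)$. So, for $A$ and then $n$ large,
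$$A^{-1}\le L/\sqrt n\le A\quad\text{and}\quad N_0\le\varepsilon_n\sqrt n\tag{5}$$
with probability arbitrarily close to $1$.

It thus suffices to treat a deterministic sequence of skeletons satisfying (5). Passing to a subsequence, assume $L/\sqrt n\to\lambda\in(0,\infty)$. Then $m/n\to1$. The mean of $k-1$ under $\mathbb Q$ is $\sum_kk(k-1)\mu_k=\sigma^2$. By the law of large numbers, $N/\sqrt m\to\sigma^2\lambda$ in $\mathbb Q^{\otimes L}$-probability.

By Lemma 3(i) and (ii), $mq_N(m)$ is bounded and converges in probability to a positive constant. Hence the density (4) tends to $1$ in $L^1$. $\square$

Set $\Delta_l=\ell(w_lj_l)-\ell(w_l)$, and let $\tilde\ell(v_a)$ be the sum of the $\Delta_l$ over the plain ancestors $w_l$ of $v_a$. This is $\ell(v_a)$ with at most $2\kappa$ displacements removed.

**COROLLARY 5.** *For all $\theta_1,\dots,\theta_\kappa\in\mathbb R^D$, the difference*
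$$\mathbb E_n\Big[\exp\Big(\mathrm i\,n^{-1/4}\sum_a\langle\theta_a,\tilde\ell(v_a)\rangle\Big)\,\Big|\,\Gamma\Big]-\exp\Big(-\frac12\sum_{a,a'}\frac{|v_a\wedge v_{a'}|}{\sqrt n}\langle\theta_a,\Sigma\theta_{a'}\rangle\Big)\tag{6}$$
*tends to $0$ in probability.*

PROOF. Given the tree and the marks, the $\Delta_l$ are independent with laws $\nu_{\tau_l}$, because they come from distinct vectors $X_w$. By Proposition 4, replacing them by $Z_1,\dots,Z_L$, taken independent of $\Gamma$, changes the first term of (6) by $o(1)$ in probability.

Let $\eta_l$ be the sum of the $\theta_a$ for which $v_a$ descends from $w_l$. The $\eta_l$ lie in a fixed finite set, and $Z$ is centered with covariance $\Sigma$. So, after the replacement, the first term is
$$\prod_{l\le L}\varphi_Z(n^{-1/4}\eta_l)=\exp\Big(-\frac1{2\sqrt n}\sum_{l\le L}\langle\eta_l,\Sigma\eta_l\rangle+o(1)\frac L{\sqrt n}\Big),$$
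where $\varphi_Z$ is the characteristic function of $Z$. The sum over $l$ equals $\sum_{a,a'}L_{a,a'}\langle\theta_a,\Sigma\theta_{a'}\rangle$, where $L_{a,a'}$ is the number of plain ancestors of $v_a\wedge v_{a'}$. This number differs from $|v_a\wedge v_{a'}|$ by at most $2\kappa$. Since $L/\sqrt n$ is tight, the result follows. $\square$

### 2.4. *Tightness.*

Call a node $u$ *$b$-tall* if it has a descendant at depth $|u|+b-1$. Every node is $1$-tall. Let $\Delta(u)\in(\mathbb R^D)^{|u|}$ be the sequence of displacements along the branch from the root to $u$.

**LEMMA 6.** *Fix $A>0$. For $n$ large, all integers $1\le b\le h\le A\sqrt n$ and all measurable $\Phi\ge0$,*
$$\mathbb E_n\sum_{|u|=h,\ u\ b\text{-tall}}\Phi(\Delta(u))\le C_A\frac{\sqrt n}b\,\mathbb E\,\Phi(Z_1,\dots,Z_h).$$

PROOF. Sum over the word $u=j_1\dots j_h$ and the offspring numbers $k_1,\dots,k_h$ of its strict ancestors, and apply Section 2.2 to the set of these ancestors. The left-hand side becomes
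$$\sum_{((k_i,j_i))\in I^h}\Big(\prod_i\mu_{k_i}\Big)\Big(\int\Phi\,\mathrm d\bigotimes_i\nu_{k_i,j_i}\Big)\frac{\mathbb P(\operatorname{ht}(\mathbf T^1)\ge b-1,\ |\mathbf T^1|+\dots+|\mathbf T^N|=m)}{q_1(n+1)}.$$
Here $m=n+1-h\ge n/2$ and $N=1+\sum_i(k_i-1)$. The $\mathbf T^i$ are independent GW trees, and $\mathbf T^1$ is the one rooted at $u$.

Without the fraction, the sum equals $\mathbb E\,\Phi(Z_1,\dots,Z_h)$. It remains to bound the fraction uniformly in $N$.

On $\{|\mathbf T^1|\ge m/2\}$, condition on the other trees. On the complement, condition on $\mathbf T^1$. By Lemma 3(ii) and (d), the numerator is at most
$$\sup_{i\ge m/2}q_1(i)+\mathbb P(\operatorname{ht}(\mathbf T)\ge b-1)\sup_{i\ge m/2}q_{N-1}(i)\le\frac C{n^{3/2}}+\frac C{bn}\le\frac{C_A}{bn}.$$
The denominator is at least $cn^{-3/2}$. $\square$

Define the modulus of continuity of the labels on the tree by
$$\omega(x)=\max\{\|\ell(u)-\ell(v)\|:\operatorname{dist}(u,v)\le x\}.$$

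**PROPOSITION 7.** *For every $\varepsilon>0$,*
$$\lim_{\delta\to0}\limsup_n\mathbb P_n\big(\omega(\delta\sqrt n)>\varepsilon n^{1/4}\big)=0.$$

PROOF. Fix $A>0$. In this proof $b$ and $B$ range over $\{1,2,4,\dots\}$. Let $V_b$ be the set of $b$-tall nodes whose depth is a positive multiple of $b$ and is at most $A\sqrt n$. Set
$$M_b=\max\{\|\ell(u)-\ell(w)\|:u\in V_b,\ w\text{ an ancestor of }u,\ |u|-|w|\le4b\},$$
with $M_b=0$ if $V_b$ is empty.

Bound the maximum over $u$ in $M_b^p$ by a sum. At most $A\sqrt n/b$ depths occur, so Lemma 6 and (e) give
$$\mathbb E_nM_b^p\le C_A\frac n{b^2}\,\mathbb E\max_{i\le4b}\|Z_1+\dots+Z_i\|^p\le C_A\,n\,b^{p/2-2}.\tag{7}$$
With $\gamma=1/2-2/p>0$, it follows that
$$\mathbb E_nM_b\le C_A\,n^{1/4}(b/\sqrt n)^\gamma.\tag{8}$$

Now suppose that $\operatorname{ht}(\mathbf T)\le A\sqrt n$. For a node $u$, let $u^{(b)}$ be its deepest ancestor whose depth is a multiple of $b$ and is at most $|u|-b+1$. If there is none, let $u^{(b)}=\varnothing$. Then
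$$u^{(1)}=u,\qquad u^{(b)}\in V_b\cup\{\varnothing\},\qquad|u|-|u^{(b)}|<2b.$$
The node $u^{(2b)}$ is an ancestor of $u^{(b)}$ at distance less than $4b$. So their labels differ by at most $M_b$.

Similarly, let $w$ be an ancestor of $u$ with $|u|-|w|\le B$. Then $w^{(B)}$ is an ancestor of $u^{(B)}$ at distance less than $3B$, so their labels differ by at most $M_B$. Following the chain
$$u^{(1)},u^{(2)},u^{(4)},\dots,u^{(B)},w^{(B)},\dots,w^{(2)},w^{(1)}$$
gives $\|\ell(u)-\ell(w)\|\le2\sum_{b\le B}M_b$. Two arbitrary nodes are joined through their deepest common ancestor, so
$$\omega(B)\le4\sum_{b\le B}M_b.$$

Choose $B\in[\delta\sqrt n,2\delta\sqrt n)$. Summing the geometric series in (8) and using Markov's inequality, we get for $n$ large
$$\mathbb P_n\big(\omega(\delta\sqrt n)>\varepsilon n^{1/4}\big)\le\mathbb P_n\big(\operatorname{ht}(\mathbf T)>A\sqrt n\big)+C_A\delta^\gamma/\varepsilon.$$
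Let $n\to\infty$, then $\delta\to0$, and then $A\to\infty$, using (a). $\square$

### 2.5. *Proofs of Theorems 1 and 2.*

PROOF OF THEOREM 1. Write $\operatorname{osc}(f,x)=\sup_{|s-t|\le x}\|f(s)-f(t)\|$. By (1),
$$\operatorname{dist}(F(i),F(i'))\le2\sqrt n\,\operatorname{osc}\big(\widehat{\mathbf h}_n,|i-i'|/(2n)\big).$$
Hence
$$\operatorname{osc}(\widehat{\mathbf r}_n,x)\le n^{-1/4}\,\omega\big(2\sqrt n\,\operatorname{osc}(\widehat{\mathbf h}_n,x+1/n)\big).$$
Since $\widehat{\mathbf r}_n(0)=0$, Proposition 7 and (a) show that $(\widehat{\mathbf h}_n,\widehat{\mathbf r}_n)$ is tight.

Let $(\mathbf h,\rho)$ be the limit in law of a subsequence. Along it, $(\widehat{\mathbf h}_n,\widehat{\mathbf r}_n,(s_a))$ converges in law to $(\mathbf h,\rho,(t_a))$, with $(t_a)$ independent of $(\mathbf h,\rho)$. By Proposition 7,
$$n^{-1/4}\|\ell(v_a)-\tilde\ell(v_a)\|\le2\kappa\,n^{-1/4}\omega(1)\longrightarrow0\quad\text{in probability.}$$

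Take real numbers $\alpha_1,\dots,\alpha_\kappa$. Multiply (6) by the $\Gamma$-measurable variable $\exp(\mathrm i\sum_a\alpha_a|v_a|/\sqrt n)$, take expectations, and pass to the limit using (3). All the variables involved are bounded, and we obtain
$$\mathbb E\exp\Big(\mathrm i\sum_a\big(\alpha_a\mathbf h(t_a)+\langle\theta_a,\rho(t_a)\rangle\big)\Big)=\mathbb E\exp\Big(\mathrm i\sum_a\alpha_a\mathbf h(t_a)-\frac12\sum_{a,a'}\check{\mathbf h}(t_a,t_{a'})\langle\theta_a,\Sigma\theta_{a'}\rangle\Big).$$
So, for every $\kappa$, the vectors $(\mathbf h(t_a),\rho(t_a))_{a\le\kappa}$ and $(\mathbf h(t_a),\mathbf r^\Sigma(t_a))_{a\le\kappa}$ have the same law.

These laws determine the law of the process. Indeed, $\max_a|t_a-a/\kappa|\to0$ as $\kappa\to\infty$, by the Glivenko–Cantelli theorem. So any continuous process $f$ with $f(0)=0$ is the uniform limit, in probability, of the polygonal line through $(0,0)$ and the points $(a/\kappa,f(t_a))$. Thus $(\mathbf h,\rho)$ has the law of $(\mathbf h,\mathbf r^\Sigma)$, and $(\widehat{\mathbf h}_n,\widehat{\mathbf r}_n)$ converges to this pair.

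Finally, by the first identity in (1), $(\mathbf h_n,\mathbf r_n)(s)$ is a convex combination of values of $(\widehat{\mathbf h}_n,\widehat{\mathbf r}_n)$ at times within $(1+\operatorname{ht}(\mathbf T))/n$ of $s$. This quantity tends to $0$ in probability. By the tightness just proved, so does the uniform distance between the two pairs. $\square$

PROOF OF THEOREM 2. Take labels in $\mathbb R^J$. Give the $j$th child of a node with $k$ children the deterministic displacement
$$\big(\mathbb 1_{(k,j)=(k',j')}-\mu_{k'}\big)_{(k',j')\in J}.$$
Then $\mathbf r_n=\mathbf G^{(n)}$. The vector $Z$ consists of the centered indicators of a $\mathbb Q$-distributed type. It is therefore bounded and centered, with covariances $\mu_k\mathbb 1_{(k,j)=(k',j')}-\mu_k\mu_{k'}$. Theorem 1 applies. $\square$

REMARK. A truncation shows that the moment condition in $(\mathrm H_2)$ can be weakened to $\mathbb P(\|Z\|>y)=o(y^{-4})$. This is the condition found in [9] to be optimal for i.i.d. displacements. Only Proposition 7 used more than two moments, and its proof changes as follows.

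By Lemma 6 with $b=1$, the probability that some displacement up to depth $A\sqrt n$ has norm above $n^{1/4}$ is at most $C_An\,\mathbb P(\|Z\|>n^{1/4})=o(1)$. So such displacements may be replaced by $0$. The truncated vector $Z'=Z\mathbb 1_{\|Z\|\le n^{1/4}}$ satisfies $\mathbb E\|Z'\|^6=o(\sqrt n)$. For $b\le A\sqrt n$ it also satisfies $b\|\mathbb EZ'\|\le Cbn^{-1/4}\le C_A\sqrt b$. By (e) with $p=6$, the bound (7) becomes
$$\mathbb E_nM_b^6\le C_A\,n^{3/2}\big(b/\sqrt n+o(1)/b\big),$$
uniformly in $b$. Hence $\sum_{b\le B}\mathbb E_nM_b\le C_An^{1/4}(\delta^{1/6}+o(1))$, and the proof ends as before.
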